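# Square-root bounds for bicliques in point–hyperplane incidence graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer and Sudan showed that a configuration of points and hyperplanes in $\mathbb R^d$ with constant incidence density contains a biclique of density $2^{-O(d)}$. They had no better bound even for configurations with a parallel 3-partition. We prove $2^{-O(k\sqrt d)}$ for parallel $k$-partitions, which for fixed $k$ matches the best known bound for the log-rank conjecture. We prove $2^{-\tilde O_k(\sqrt d)}$ for arbitrary $k$-partitions. For configurations with polynomially bounded integer coordinates and coefficients, we prove their conjectured bound $2^{-O_\epsilon(\sqrt d)}$ up to one logarithm in the exponent.

## 1. Introduction

Let $\mathcal P$ be a set of $n$ points and $\mathcal H$ a set of $m$ hyperplanes in $\mathbb R^d$. Write $\operatorname{rs}$ for the largest number of edges in a complete bipartite subgraph of their incidence graph. The *incidence density* is the number of incidences divided by $mn$. A *$k$-partition* divides $\mathcal H$ into blocks of at most $k$ hyperplanes, each block covering $\mathcal P$. It is *parallel* if the hyperplanes within each block are parallel.

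### Previous results

Singer and Sudan [SS] proved two main theorems.

First, they showed that the bound $\operatorname{rs}\ge mn\,2^{-\operatorname{polylog}d}$ for parallel $k$-partitions, with $k$ fixed, is equivalent to the log-rank conjecture. For $k=2$ the best unconditional bound is $mn\,2^{-O(\sqrt d)}$, due to Sudakov and Tomon [ST], improving Lovett [L]. The reduction in [SS] squares the rank each time $k$ drops by one. As [SS] points out, it therefore gives nothing better than $mn\,2^{-O(d)}$ already for $k=3$.

Second, they showed that incidence density $\epsilon$ implies $\operatorname{rs}=\Omega(\epsilon^{2d}mn/d)$ for large configurations. Milojević, Sudakov and Tomon [MST] obtained $\epsilon^{d-1}2^{-O(d)}mn$. Singer and Sudan conjectured $\operatorname{rs}\ge mn\,2^{-O_\epsilon(\sqrt d)}$. Examples of Lovett and Pálvölgyi with $0/1$ coordinates and coefficients show that this would be optimal; see [SS].

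Hunter, Milojević, Sudakov and Tomon [HMST] proved this conjecture for disjointness graphs of set systems, and for nonnegative matrices with no entry in $(0,1)$ and average entry at most $1/2$. They also found constant submatrices of density $2^{-O(t\sqrt r)}$ in nonnegative integer matrices of rank $r$ with average entry at most $t$, where $t\ge1$. Over $\mathbb F_2$, biased matrices have constant submatrices of density $2^{-O(r/\log r)}$ [BLR, GGMT].

### New results

The table gives upper bounds on $\log(mn/\operatorname{rs})$. The middle column is the best I know of in the stated generality.

| Hypothesis | Previous | This paper |
|---|---|---|
| Parallel $k$-partition, $k\ge3$ | $O_k(d)$ | $O(k\sqrt d)$ |
| Arbitrary $k$-partition | $O_k(d)$ | $O_k(\sqrt d\log^{k+1}d)$ |
| Density $\epsilon$; integer coordinates and coefficients of size $d^{O(1)}$ | $O_\epsilon(d)$ | $O_\epsilon(\sqrt d\log d)$ |
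| Density $\epsilon$; integer coordinates of size $d^{O(1)}$; arbitrary hyperplanes | $O_\epsilon(d)$ | $O_\epsilon(d^{3/4}\sqrt{\log d})$ |

The third line is optimal up to the factor $\log d$.

Throughout, matrices are real, logarithms are natural, and $d,r\ge2$. A *rectangle* in an $X\times Y$ matrix is a set $X'\times Y'$. Its *density* is $|X'||Y'|/(|X||Y|)$ and its *cost* is $\log(1/\text{density})$. A configuration gives a matrix $\langle a_h,p\rangle-b_h$ of rank at most $d+1$, whose all-zero rectangles are the bicliques.

**Theorem 1.** If $M$ has rank at most $r$ and each column has at most $k$ distinct entries, then there is a rectangle of cost $O(k\sqrt r)$ on which every column is constant.

The implied constant is absolute. The entries are arbitrary reals and may differ from column to column.

**Theorem 2.** Let $M_1,\dots,M_k$ be $X\times Y$ matrices of rank at most $r$, at least one of which vanishes at each position. Then some $M_i$ has an all-zero rectangle of cost $O_k(\sqrt r\log^{k+1}r)$.

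The first two lines of the table follow by using one column per block, since there are at least $m/k$ blocks. For Theorem 1, the column lists the inner products of the points with the block's normal vector. For Theorem 2, $M_i$ uses the $i$th hyperplane of each block, with repetitions in short blocks.

**Theorem 3.** Let $\epsilon>0$ and $H\ge1$.

(a) Suppose $M$ has rank at most $r$, at least an $\epsilon$ fraction of its entries are zero, and the absolute values of its nonzero entries are within a factor $H$ of each other. Then $M$ has an all-zero rectangle of cost $O_\epsilon(\sqrt r\log(rH))$.

(b) If $\mathcal P\subseteq\mathbb Z^d\cap[-H,H]^d$, the hyperplanes are arbitrary, and the incidence density is at least $\epsilon$, then $\log(mn/\operatorname{rs})=O_\epsilon(d^{3/4}\sqrt{\log(dH)})$.

For example, suppose an $\epsilon$ fraction of the pairs from $\mathcal A,\mathcal B\subseteq2^{[d]}$ have the same intersection size. When all pairs do, $|\mathcal A||\mathcal B|\le2^d$ by [FR]. Hence Theorem 3(a) gives
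$$|\mathcal A||\mathcal B|\le2^{d+O_\epsilon(\sqrt d\log d)}.$$
This sharpens the bound $2^{d+o(d)}$ that [HMST] derived, for families of equal size, from [BLR, GGMT].

Theorems 2 and 3 rest on an approximate form of the Singer–Sudan conjecture that holds for every real matrix.

**Theorem 4.** Suppose $M$ has rank at most $r$, entries in $[-1,1]$, and at least an $\epsilon$ fraction of zeros. For every $0<\eta\le1/2$ there is a rectangle of cost $O_\epsilon(\sqrt r\log(1/\eta))$ on which the average of $M^2$ is at most $\eta^2$.

Powers and exponentials of $M$ are always entrywise.

**Limitations.** I do not improve the bound for Boolean matrices, and the Singer–Sudan conjecture for unrestricted real configurations remains open. The constants in Theorems 2–4 come from a compactness argument and are not explicit.

**Borrowed ideas.** Moving a mean by repeated halving is the strategy of [ST, HMST]. Gaussian tilts and low-entropy decompositions come from Eldan's stochastic localization [E1, E2]. Bounding a third-moment tensor through variances of quadratic forms also comes from that literature [E1, G]. Section 6 uses Forster's normalization [F] and a trace-norm version of the Nisan–Wigderson partition [NW].

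## 2. Proof of Theorem 1

We run a random process on probability measures $\mu$ on the rows, starting from the uniform measure. Here $\mathbb E$ denotes expectation under the current $\mu$.

### The process

The centered columns span a subspace of $L^2(\mu)$ of dimension $q\le r$. Stop if $q=0$. Otherwise an orthonormal basis gives a map $u:X\to\mathbb R^q$ with $\mathbb E|u|^2\le r$. By Markov's inequality there is a function $\ell:X\to[0,1]$, supported on $\{|u|^2\le2r\}$, with $\mathbb E\ell=1/2$.

Let $G$ be a standard Gaussian vector, and let $f_G$ be $\langle G,u\rangle/(5\sqrt r)$ clipped to $[-1,1]$. Choose $\theta$ uniformly from
$$\ell,\qquad 1-\ell,\qquad 1-\tfrac12\ell+\tfrac12\ell f_G,$$
and replace $\mu$ by $\theta\mu/\mathbb E\theta$.

Since $0\le\theta\le1$ and $\mathbb E\theta\ge1/2$, the new measure is at most $2\mu$. After $j$ steps its support therefore contains at least a $2^{-j}$ fraction of the rows.

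### The potential

Fix a column $t$, with original values $a_1<a_2<\cdots$. On $[a_i,a_{i+1}]$ put
$$w(s)=\sqrt{(s-a_i)(a_{i+1}-s)}.$$
The integral of $1/w$ over each such interval is $\pi$.

Let $\bar t$ and $\sigma$ be the current mean and standard deviation of $t$. Since $(t-a_i)(t-a_{i+1})\ge0$ pointwise, taking expectations gives $w(\bar t)\le\sigma$.

Let $I$ be the smallest interval containing the values of $t$ on the current support, and assume $|I|>0$. Let $b$ count the original values that are no longer attained. Set
$$\delta=e^{-3},\quad\beta=\delta^2/150,\quad\tau=|I|/\sqrt r,\quad\omega(s)=\sqrt{w(s)^2+\tau^2},$$
$$\Phi=\sqrt r\int_{a_1}^{\bar t}\frac{ds}{\omega(s)},\qquad\Lambda=\log\max\{\sigma/\tau,\ \delta/3\},\qquad U=\Phi-\beta\Lambda+b\sqrt r.$$
We have $0\le\Phi\le\pi k\sqrt r$ and $-5\le\Lambda\le\sqrt r$, so $|U|=O(k\sqrt r)$.

Say that a step *succeeds* if it makes $t$ constant on the support or raises $U$ by at least $\beta/6$.

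**Claim.** From any state in which $t$ is nonconstant, the step succeeds with probability at least $1/78$.

The claim implies that after $j=O(k\sqrt r)$ steps each column is constant with probability at least $78^{-j}$. Some outcome then makes a $78^{-j}$ fraction of the columns constant, which proves the theorem.

### Proof of the claim

Put $\varrho=\beta\omega(\bar t)/\sqrt r$. On $I$, the function $w^2$ is $|I|$-Lipschitz, so $\omega$ is $(\sqrt r/2)$-Lipschitz. Thus $\omega/\omega(\bar t)\in[1/2,3/2]$ at points of $I$ within distance $\varrho$ of $\bar t$.

It follows that raising the mean by at least $\varrho$ raises $\Phi$ by at least $2\beta/3$, while lowering it by at most $\varrho$ lowers $\Phi$ by at most $2\beta$. Updating $\tau$ can only increase $\Phi$. This gives two facts.

- A step that loses a value and lowers the mean by at most $\varrho$ succeeds, because $\sqrt r-2\beta-\beta(\sqrt r+5)\ge\beta$.
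- A step that raises the mean by at least $\varrho$ succeeds. Indeed, if it loses no value, then $\tau$ is unchanged and $\sigma^2$ at most doubles, so $\Lambda$ rises by less than $1/2$.

Let $\bar t_\ell$ and $\sigma_\ell$ be the mean and standard deviation after choosing $\theta=\ell$. Write $z=(t-\bar t)/\sigma=\langle u,v\rangle$, with $|v|=1$. If $\theta=\ell$ loses no value, then every current value has $|z|\le\sqrt{2r}$, and hence
$$\tau\le\sqrt8\,\sigma,\qquad\omega(\bar t)\le3\sigma.\tag{1}$$

*Case 1: $|\bar t_\ell-\bar t|\ge\varrho$.* The choices $\ell$ and $1-\ell$ move the mean by opposite amounts, so one of them succeeds.

*Case 2: Case 1 fails, and $\ell$ loses a value or $\sigma_\ell\le\delta\sigma$.* If a value is lost, $\ell$ succeeds by the first fact. Otherwise (1) shows that $\Lambda$ drops by at least $3$, so $U$ rises by at least $3\beta-2\beta$.

*Case 3: neither holds.* Now (1) holds and $\mathbb E[\ell z^2]\ge\delta^2/2$. Write $G=gv+G'$ with $G'\perp v$, and set $\xi(g,G')=\mathbb E[\ell zf_G]$. This is nondecreasing in $g$.

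For a row in the support of $\ell$, Chebyshev's inequality gives $\Pr(|\langle G',u\rangle|>3\sqrt r)\le2/9$. So, with probability at least $1/2$, the rows with $|\langle G',u\rangle|\le3\sqrt r$ carry at least half of $\mathbb E[\ell z^2]$. This event is invariant under $G'\mapsto-G'$.

At $g=1$ these rows are not clipped. Every other row contributes nonnegatively to $\xi(1,G')+\xi(1,-G')$, because clipping is odd and monotone. On the event, therefore,
$$\xi(1,G')+\xi(1,-G')\ge\frac{\delta^2}{10\sqrt r}.$$
Hence $\xi\ge\delta^2/(20\sqrt r)$ with probability at least $\frac14\Pr(g\ge1)\ge1/26$. For the third choice of $\theta$ we then have
$$\mathbb E[\theta(t-\bar t)]=\tfrac12\sigma\xi-\tfrac14(\bar t_\ell-\bar t)\ge\tfrac54\varrho-\tfrac14\varrho=\varrho.$$
Since $\mathbb E\theta\le1$, the step succeeds. ∎

## 3. Two lemmas on product measures

Fix an $X\times Y$ matrix $M$ of rank at most $r$, with nonempty zero set $Z$. A *measure* is a function $\pi:X\times Y\to[0,\infty)$. Write $\pi[f]=\sum\pi f$ and $|\pi|=\pi[1]$. A *product measure* has the form $p(x)q(y)$ and need not have mass one.

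Define
$$\operatorname{Ent}(\pi)=\sum_Z\pi\log\frac{|Z|\,\pi}{\pi(Z)},\qquad B(\pi)=\sqrt{r\,|\pi|\,\pi[M^2]},$$
with $\operatorname{Ent}(\pi)=0$ when $\pi(Z)=0$. Both are nonnegative, continuous and homogeneous of degree one, and $B$ is concave.

If $K\ge0$ is a random function with $\mathbb EK=1$ at each point of $Z$, then Jensen's inequality for $s\log s$ gives
$$\mathbb E\operatorname{Ent}(K\pi)\le\operatorname{Ent}(\pi)+\sum_Z\pi\,\mathbb E[K\log K].\tag{2}$$

Under a product probability measure, the singular value decomposition of a matrix $A$ gives a *balanced factorization* on the support:
$$A(x,y)=\langle u_x,v_y\rangle,\qquad\mathbb Euu^T=\mathbb Evv^T=\Sigma=\operatorname{diag}(\sigma_1\ge\sigma_2\ge\cdots>0).$$
The trace norm is $\|A\|_*=\operatorname{tr}\Sigma\le\sqrt{\operatorname{rank}(A)\,\mathbb EA^2}$. Every factorization $A=\langle u',v'\rangle$ satisfies $\|A\|_*\le\sqrt{\mathbb E|u'|^2\,\mathbb E|v'|^2}$.

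**Lemma 5 (tilting).** For every product measure $P$ and real $s$, there is a random product measure $Q$ with
$$\mathbb EQ=e^{sM}P,\qquad\mathbb E\operatorname{Ent}(Q)\le\operatorname{Ent}(P)+|s|B(P).$$

*Proof.* Assume $P\ne0$, and take a balanced factorization of $M$ under $P/|P|$. For a standard Gaussian vector $G$, let $Q=KP$, where
$$K(x,y)=\exp\Big(\sqrt{|s|}\,\langle G,u_x+\operatorname{sgn}(s)v_y\rangle-\tfrac{|s|}2(|u_x|^2+|v_y|^2)\Big).$$
This is a function of $x$ times a function of $y$, and $\mathbb EK=e^{sM}$. On $Z$ we have $\mathbb E[K\log K]=\frac{|s|}2(|u_x|^2+|v_y|^2)$. Apply (2). ∎

For a nonzero product measure $P$, write
$$M=c+\alpha(x)+\beta(y)+\tilde M(x,y),$$
where $\alpha$, $\beta$, and all rows and columns of $\tilde M$ have mean zero under $P/|P|$. Centering does not increase rank, so $\operatorname{rank}\tilde M\le r$. Let $\sigma^2$ be the variance of $M$, and define
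$$N(P)=|P|\big(\|\tilde M\|_*+\sigma\big),\qquad N(0)=0.$$
Then $N$ is continuous and $N\le2B$.

Suppose $M=\alpha'(x)+\beta'(y)+\langle u'_x,v'_y\rangle$ on the support of a product measure $Q$. For all real $c'$ and $\sigma'>0$, centering $u',v'$ and applying the arithmetic–geometric mean inequality gives
$$N(Q)\le\tfrac12\,Q\big[|u'|^2+|v'|^2+(M-c')^2/\sigma'+\sigma'\big].\tag{3}$$
When $\sigma>0$, take a balanced factorization $(u,v)$ of $\tilde M$ and set
$$V=\tfrac12\big(|u|^2+|v|^2+(M-c)^2/\sigma+\sigma\big).$$
Then $N(P)=P[V]$, and $N(Q)\le Q[V]$ for every product measure $Q$ supported within $\operatorname{supp}P$.

Put $G_\lambda=\operatorname{Ent}+\lambda N$. Call $P$ *$\lambda$-stable* if
$$G_\lambda(P)\le\tfrac12G_\lambda((1+f)P)+\tfrac12G_\lambda((1-f)P)$$
whenever $|f|\le1$ and $f$ depends on only one of $x,y$.

**Lemma 6 (stability bounds the third moment).** If $P\ne0$ is $\lambda$-stable, then under $P/|P|$,
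$$|\mathbb E(M-c)^3|\le26\sigma^2/\lambda.$$
If $\sigma>0$, then also $|P[VM]|\le(|c|+14/\lambda)N(P)$.

*Proof.* We may assume $|P|=1$ and $\sigma>0$. Put $D=M-c$ and $\phi(x)=\mathbb E_yD^2$.

Fix a symmetric matrix $S$, reals $b,\gamma$, and a mean-zero function $f(x)$. Bound $N((1+sf)P)$ using (3), with matrix exponentials in the first two choices:
$$u'=e^{-sS/2}u,\quad v'=e^{sS/2}v,\quad c'=c+sb,\quad\sigma'=e^{s\gamma}\sigma.$$
The average of the bounds for $s$ and $-s$ is $N(P)+\frac{s^2}2(E_0-\mathbb E[fq])+O(s^4)$, where
$$E_0=\operatorname{tr}(S^2\Sigma)+b^2/\sigma+\gamma^2\sigma,\qquad q=\langle u,Su\rangle+2b\alpha/\sigma+\gamma\phi/\sigma.$$
By (2), the average entropy rises by at most $\frac{s^2}2\mathbb Ef^2+O(s^4)$. Stability therefore gives
$$\mathbb Ef^2+\lambda(E_0-\mathbb E[fq])\ge0.$$
Taking $f=\frac\lambda2(q-\mathbb Eq)$ yields $\operatorname{Var}q\le4E_0/\lambda$. In particular,
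$$\operatorname{Var}\langle u,Su\rangle\le\frac4\lambda\operatorname{tr}(S^2\Sigma),\qquad\mathbb E\alpha^2\le\frac\sigma\lambda,\qquad\operatorname{Var}\phi\le\frac{4\sigma^3}\lambda.\tag{4}$$
The same bounds hold on the column side.

Let $T_{ijl}=\mathbb Eu_iu_ju_l$. Let $S_i$ have entries $T_{ijl}$ for $j,l\ge i$ and zeros elsewhere. Since $\mathbb Eu_i=0$, (4) gives
$$\|S_i\|_F^2=\mathbb E[u_i\langle u,S_iu\rangle]\le\sqrt{\sigma_i}\,\sqrt{4\sigma_i\|S_i\|_F^2/\lambda}.$$
Thus $\|S_i\|_F^2\le4\sigma_i^2/\lambda$. Since $T$ is symmetric and $\sum\sigma_i^2\le\sigma^2$,
$$\|T\|_F^2\le3\sum_i\|S_i\|_F^2\le12\sigma^2/\lambda.$$
Now $\mathbb E\tilde M^3$ is the inner product of $T$ with the corresponding tensor for $v$. So $|\mathbb E\tilde M^3|\le12\sigma^2/\lambda$.

Expand
$$\mathbb ED^3=\mathbb E\tilde M^3+\mathbb E[(\alpha+\beta)D^2]+2\mathbb E[(\alpha+\beta)\tilde M^2]+2\mathbb E[\alpha\beta\tilde M].$$
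We have $\mathbb E_y\tilde M^2=\langle u,\Sigma u\rangle$ and $\operatorname{tr}\Sigma^3\le\sigma^3$. By (4) and Cauchy–Schwarz, the four terms are at most $12$, $4$, $8$ and $2$ times $\sigma^2/\lambda$ in absolute value. This proves the first assertion.

Finally, (4) with $S=I$ gives $|\mathbb E[\alpha|u|^2]|\le2\sqrt{\sigma\operatorname{tr}\Sigma}/\lambda\le N(P)/\lambda$. Hence
$$|\mathbb E[VD]|=\tfrac12\left|\mathbb E[\alpha|u|^2]+\mathbb E[\beta|v|^2]+\mathbb ED^3/\sigma\right|\le14N(P)/\lambda,$$
which proves the second. ∎

## 4. Proof of Theorem 4

We minimize a functional that rewards concentrating $M$ within distance $1/a$ of zero. If the minimizer stops short of the largest allowed $a$, we show that $aM$ is nearly Gaussian. This contradicts its atom at zero.

### The functional

Let $W\ge1$ and $L\ge18$. For $0<a\le e^W$, define
$$\Psi(\pi,a)=W\pi[e^{-aM}]+a^2\pi[M^2]+\pi(Z)\left(\log\frac{e^W}a+\int_{-1}^0\log\frac{\pi[e^{\theta aM}]}{\pi(Z)}\,d\theta\right),$$
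where the last term is zero if $\pi(Z)=0$. All terms are nonnegative. As a function of $\pi$, $\Psi$ is continuous, concave and homogeneous of degree one.

Minimize
$$J(P,a)=\operatorname{Ent}(P)+aN(P)+L\sqrt r\,\Psi(P,a)$$
over product measures with $P(Z)=1$ and over $0<a\le e^W$. Sublevel sets are compact, so a minimizer $(P,a)$ exists. Call its value $J^*$. By homogeneity, every product measure $Q$ and every $0<a'\le e^W$ satisfy
$$J(Q,a')\ge J^*Q(Z).\tag{5}$$

Put $K=8/\epsilon$. Testing a constant measure with $a=1$ gives $J^*\le KLW\sqrt r$. Consequently,
$$P[e^{-aM}]\le K,\qquad a^2P[M^2]\le KW,\qquad\operatorname{Ent}(P)\le KLW\sqrt r.\tag{6}$$
By (5) and the concavity of $\Psi$, the measure $P$ is $a$-stable.

**Lemma 7.** If $L$ is sufficiently large in terms of $\epsilon$ alone, then $a=e^W$.

*Proof.* Suppose there is a sequence of counterexamples with $L\to\infty$. The matrix, its dimensions, $r$ and $W$ may all vary along the sequence. Write
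$$z=aM,\qquad m_j=P[z^j],\qquad h(\theta)=P[e^{\theta z}]\ge1.$$
The variance of $M$ under $P/|P|$ is positive. Otherwise $M=0$ on the support, and increasing $a$ would lower $J$.

**Step 1: a stationarity condition.** For small $s$ of either sign, Lemma 5 gives $Q$ with $\mathbb EQ=e^{sz}P$. Apply (5) with $a'=(1+s)a$ and take expectations:
$$J^*\le\operatorname{Ent}(P)+|s|aB(P)+(1+s)aP[Ve^{sz}]+L\sqrt r\,\Psi(e^{sz}P,(1+s)a).\tag{7}$$
Equality holds at $s=0$. The value of $\Psi$ in (7) is
$$WP[e^{-z}]+(1+s)^2P[z^2e^{sz}]+\log\frac{e^W}{(1+s)a}+\frac1{1+s}\int_{-1}^s\log h.$$

We have $aB(P)=\sqrt{rm_0m_2}$. By Lemma 6, the derivative at zero of the third term of (7) has absolute value at most
$$aN(P)(15+|m_1|/m_0)\le2\sqrt r\,(15\sqrt{m_0m_2}+m_2).$$
Taking both one-sided derivatives in (7) gives
$$\left|2m_2+m_3+\log m_0-\int_{-1}^0\log h-1\right|\le\frac{18(m_0+m_2)}L.\tag{8}$$

**Step 2: a limiting law.** By (6) and the convexity of $\log h$,
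$$\log m_0-\int_{-1}^0\log h\ge\tfrac12\log m_0-\tfrac12\log K\ge-\tfrac12\log K.$$
The inequality $1\le e^{1-z}+z^2$ gives $m_0\le eK+m_2$. Since $L\ge18$, (8) now yields $m_3\le1+\frac12\log K+eK$.

Also $P[\max(-z,0)^3]\le6K$. Therefore $P[|z|^3]=O_\epsilon(1)$, and then $m_0\le eK+P[|z|^3]=O_\epsilon(1)$.

Along a subsequence, the image of $P$ under $z$ converges weakly to a finite measure $\rho$ on $\mathbb R$ with $\rho(\{0\})\ge1$. Because $P[e^{-z}+|z|^3]$ is bounded, $m_0,m_1,m_2$ converge to the corresponding moments of $\rho$. For the same reason, $h$ converges boundedly on $(-1,0]$ to
$$h_\infty(\theta)=\int e^{\theta z}\,d\rho(z).$$

**Step 3: $\rho$ is not concentrated at zero.** Suppose it were. Then $m_1,m_2\to0$ and $\log m_0-\int_{-1}^0\log h\to0$, so (8) gives $m_3\to1$. But $P$ is $a$-stable, so by Lemma 6 the third central moment of $z$ is at most $26$ times its variance in absolute value. This forces $m_3\to0$, a contradiction.

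**Step 4: $(\log h_\infty)'''=0$ on $(-1,0)$.** Fix $\theta\in(-1,0)$ and put $\lambda=\sqrt L$. Constants in this step may depend on $\theta$ and $\epsilon$. By Step 2, both $aB(P)$ and $aB(e^{\theta z}P)$ are $O(\sqrt r)$.

Lemma 5, the bound $N\le2B$ and the concavity of $B$ give a random product measure $Q$ with
$$\mathbb EQ=e^{\theta z}P,\qquad\mathbb EG_{\lambda a}(Q)\le\operatorname{Ent}(P)+O(\lambda\sqrt r).$$
The graph of $G_{\lambda a}$ over product probability measures is a compact subset of a finite-dimensional space, so its convex hull is compact. By homogeneity, the infimum of $\mathbb EG_{\lambda a}(Q)$ subject to $\mathbb EQ=e^{\theta z}P$ is thus attained by a finite decomposition into nonzero product measures:
$$e^{\theta z}P=\sum_iQ_i,\qquad\sum_iG_{\lambda a}(Q_i)\le\operatorname{Ent}(P)+O(\lambda\sqrt r).$$
Each $Q_i$ is $\lambda a$-stable, since otherwise splitting it would lower the sum.

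Now tilt back. Put $\pi_i=e^{-\theta z}Q_i$, so that $\sum\pi_i=P$. Lemma 5 gives random product measures $R_i$ with $\mathbb ER_i=\pi_i$. Their total additional entropy is at most $aB(e^{\theta z}P)$, and $\sum_i\mathbb E\,aN(R_i)\le2aB(P)$. Thus (5) gives
$$J^*\le\sum_i\mathbb EJ(R_i,a)\le\operatorname{Ent}(P)+O(\lambda\sqrt r)+L\sqrt r\sum_i\Psi(\pi_i,a).$$
It follows that
$$\Psi(P,a)-\sum_i\Psi(\pi_i,a)\le O(L^{-1/2}).$$

The linear terms cancel in this difference. Let $p_i=\pi_i(Z)$, and for $p_i>0$ let $h_i(s)=\pi_i[e^{sz}]/p_i$. Since $\sum p_i=1$ and $\sum p_ih_i\le h$, we obtain
$$\sum_{p_i>0}p_i\int_{-1}^0\left(\frac{h_i}h-1-\log\frac{h_i}h\right)\le O(L^{-1/2}).$$
The integrands are nonnegative. We can therefore choose one index $i$ in each counterexample so that $h_i/h\to1$ in measure. Along a further subsequence, $h_i\to h_\infty$ almost everywhere on $(-1,0)$.

Each $h_i$ is a positive combination of real exponentials. It is entire, convex on the real line, and satisfies $|h_i(s)|\le h_i(\operatorname{Re}s)$. The sequence is thus locally bounded on the strip $-1<\operatorname{Re}s<0$. By Vitali's theorem it converges there to $h_\infty$, together with all derivatives.

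The numbers $(\log h_i)''(\theta)$ and $(\log h_i)'''(\theta)$ are the variance and third central moment of $z$ under $Q_i/|Q_i|$. By Lemma 6,
$$|(\log h_i)'''(\theta)|\le\frac{26}\lambda(\log h_i)''(\theta)\longrightarrow0.$$
This completes Step 4.

Hence $\log h_\infty$ is a polynomial of degree at most two on $(-1,0)$. By uniqueness of moment generating functions, $e^{-z/2}\rho$ is a multiple of a Gaussian law or of a point mass. It has an atom at zero, so it is concentrated at zero. This contradicts Step 3. ∎

### Extracting a rectangle

Fix $L=L(\epsilon)$ as in Lemma 7, and take $W=\log(2K/\eta^2)$. By (6),
$$P[M^2]\le KWe^{-2W}\le\eta^2/2.$$

Decompose the two factors of $P$ into their superlevel sets. This writes $P=\sum_jc_j1_{R_j}$, where $c_j>0$ and the rectangles $R_j$ have nested row sets and nested column sets.

Put $\kappa=\frac\epsilon8e^{-2\operatorname{Ent}(P)}$. Call $R_j$ *thin* if its row set or column set has relative size below $\kappa$. By nesting, the union $U$ of the thin rectangles has density at most $2\kappa$. It therefore contains at most a $\frac14e^{-2\operatorname{Ent}(P)}$ fraction of $Z$. The standard entropy inequality
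$$P(U\cap Z)\log\frac{|Z|}{|U\cap Z|}\le\operatorname{Ent}(P)+\log2$$
gives $P(U\cap Z)\le1/2$.

Summing over the rectangles that are not thin, we have
$$\sum_jc_j|R_j|\ge\tfrac12,\qquad\sum_jc_j\sum_{R_j}M^2\le\tfrac12\eta^2.$$
One of them has mean square at most $\eta^2$. Its cost is at most $2\log(1/\kappa)$, which is $O_\epsilon(\sqrt r\log(1/\eta))$ by (6). This proves Theorem 4. ∎

## 5. Proof of Theorem 3

**Part (a).** Scale $M$ so that its nonzero entries have absolute value in $[1/H,1]$. Theorem 4 with $\eta=1/(2H\sqrt r)$ gives a rectangle of the required cost in which at most a $1/(4r)$ fraction of the entries are nonzero.

We finish as in Gavinsky and Lovett [GL]. At least half of the rows of this rectangle have at most a $1/(2r)$ fraction of nonzero entries. Choose a basis for their span from among them. Its at most $r$ members are jointly supported on at most half of the columns. All these rows vanish on the other columns.

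**Part (b).** We pass to a subset of the points on which each hyperplane can be replaced by a functional with a controlled range of nonzero values.

Put $r=d+1$ and $R=H\sqrt r$. Identify each point $p$ with $(p,1)\in\mathbb Z^r$, which has length at most $R$. For nonempty $A\subseteq\mathcal P$, let $V_A$ be its linear span and $\Lambda_A=V_A\cap\mathbb Z^r$. Define
$$\operatorname{ht}(A)=\log\det\Lambda_A+(r-\dim V_A)\log(4rR),\qquad W=r^{1/4}\sqrt{\log(4rR)}.$$
Since $1\le\det\Lambda_A\le R^{\dim V_A}$, we have $0\le\operatorname{ht}(A)\le W^2\sqrt r$.

While at least $\epsilon n/2$ points remain, remove a subset $A$ of them maximizing $W\log|A|+\operatorname{ht}(A)$. Every removed set has size at least $\frac{\epsilon n}2e^{-W\sqrt r}$. Together they carry at least $\epsilon mn/2$ incidences, so one of them, $A$, has incidence density at least $\epsilon/2$. Keep the hyperplanes containing at least $\epsilon|A|/4$ of its points. There are at least $\epsilon m/4$ of them.

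Fix a kept hyperplane $h$ not containing $A$. Put $A'=A\cap h$ and $D=(4/\epsilon)^W$. By maximality, $\operatorname{ht}(A')-\operatorname{ht}(A)\le\log D$.

Project orthogonally onto $V_A\cap V_{A'}^\perp$, of dimension $c\ge1$. The image of $\Lambda_A$ is a lattice $\Gamma$ with
$$\det\Gamma=\frac{\det\Lambda_A}{\det\Lambda_{A'}}\ge\frac{(4rR)^c}D.$$
A point of $A$ maps to zero exactly when it lies on $h$. The images of $A$ span the target space and have length at most $R$. This has two consequences.

- Each nonzero image extends to a linear basis of images. By Hadamard's inequality it has length at least $\det\Gamma/R^{c-1}\ge R/D$.
- The Voronoi cell of $\Gamma$ has radius at most $cR$. The cells centered at images lie in a ball of radius $2rR$, whose volume is at most $(4rR)^c$. So there are at most $D$ distinct images.

For a standard Gaussian vector $G$ and a nonzero image $\gamma$, the probability that $|\langle G,\gamma\rangle|/|\gamma|$ lies outside $[1/(4D),4D]$ is less than $1/D$. By a union bound, some linear functional vanishes on $A'$ and has absolute value in $[R/(4D^2),4DR]$ on $A\setminus A'$.

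Use these functionals as columns, with zero columns for hyperplanes containing $A$. The resulting matrix has rank at most $r$, and its zeros are exactly the incidences. Part (a), with density $\epsilon/4$ and ratio $16D^3$, gives an all-zero rectangle of relative cost $O_\epsilon(\sqrt r(W+\log r))$. The total cost is $O_\epsilon(W\sqrt r)$. ∎

## 6. Proof of Theorem 2

The plan is to make each matrix in turn mostly nonzero, in a way that survives the later restrictions. The first lemma is a standard form of Forster's normalization.

**Lemma 8.** Let $M$ have rank at most $r$ and no all-zero rectangle of density at least $1/(4r)$. On some rectangle of density at least $1/(4r)$, its rows and columns can be multiplied by nonzero scalars so that $|M|\le1$ and the mean square is at least $1/(2r)$.

*Proof.* At least half of the rows are nonzero. Choose a nonzero subspace $V$ of the row space maximizing the number $n'$ of nonzero rows it contains divided by its dimension $q$. Then $n'\ge|X|/(2r)$, and each subspace $V'\subseteq V$ contains at most $n'\dim V'/q$ of these rows $u_x$.

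Edmonds' theorem [Ed] says that a finite family of vectors splits into $n'$ independent sets if each subfamily has size at most $n'$ times its rank. So $q$ copies of our family split into $n'$ bases of $V$. By Hadamard's inequality, $\mathbb E\log|Au_x|^2$ is bounded below over linear maps $A:V\to V$ of determinant one.

Let $\Sigma$ be the second-moment matrix of the unit vectors $Au_x/|Au_x|$. Replacing $A$ by $(\det\Sigma)^{1/(2q)}\Sigma^{-1/2}A$ changes the objective by at most $q^{-1}\log\det(q\Sigma)\le0$, by Jensen's inequality. Along a minimizing sequence, therefore, $\det(q\Sigma)\to1$. Since $\operatorname{tr}(q\Sigma)=q$, we get $q\Sigma\to I$. Choose $A$ with $\Sigma\succeq I/(2r)$.

By hypothesis, at least half of the columns are nonzero on these rows. Each is a linear functional in the new coordinates. Scale it to have norm one. ∎

Set $\eta=1/(512r^{3/2})$. Call a rectangle *$S$-robust* if all its subrectangles of relative cost at most $S$ have mean square greater than $\eta^2$.

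**Lemma 9.** Let $S\ge1$. If $M$ has rank at most $r$, entries in $[-1,1]$, and mean square at least $1/(2r)$, then it has an $S$-robust rectangle of cost $O(S\log r)$.

*Proof.* Let $F(R)$ be the trace norm of $M$ under the uniform probability measure on $R$. Then $\mathbb E_R|M|\le F(R)\le\sqrt r$.

*Splitting step.* Suppose $R=X'\times Y'$ has $F=F(R)\ge1/(8r)$ and contains no $S$-robust rectangle of relative density at least $1/4$. We partition it into at most $3e^S$ rectangles whose size-weighted average trace norm is at most $15F/16$.

Take a balanced factorization $(u,v)$ on $R$, with $\operatorname{tr}\Sigma=F$. Call $A\subseteq X'$ *flat* if some orthogonal projection $\Pi$ satisfies
$$\operatorname{tr}(\Pi\Sigma)\le F/2,\qquad\mathbb E_A|(I-\Pi)u|^2\le\eta\sqrt r.$$
Define flat column sets in the same way.

If $A\times A'$ has mean square at most $\eta^2$, then $A$ or $A'$ is flat. To see this, let $\Pi$ project onto the eigenspaces of $\mathbb E_Auu^T$ with eigenvalue at least $\eta/\sqrt r$. Both $\mathbb E_A|(I-\Pi)u|^2$ and $\mathbb E_{A'}|\Pi v|^2$ are at most $\eta\sqrt r$, and one of $\Pi$, $I-\Pi$ meets the trace condition.

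Greedily remove from $X'$ disjoint flat sets of size at least $e^{-S}|X'|/2$, and do the same for $Y'$. If at least half of each side remained, the remainder would be $S$-robust. So, by symmetry, flat sets $A_1,\dots,A_l$ with $l\le2e^S$ cover at least half of $X'$. Let $A_0$ be the rest, and put $\gamma_i=\mathbb E_{A_i}|u|^2$.

Since $\eta\sqrt r\le F/64$, for $i\ge1$ we have
$$F(A_i\times Y')\le\sqrt{\gamma_iF/2}+\sqrt{\eta\sqrt r\,F}\le\frac{\gamma_i}2+\frac{3F}8.$$
If $A_0$ is nonempty, then $F(A_0\times Y')\le\gamma_0/2+F/2$. The weighted average of the $\gamma_i$ is $F$, which proves the splitting step.

*Iteration.* Choose $j=O(\log r)$ with $(15/16)^j\sqrt r\le1/(8r)$, and put $\kappa=(3e^S)^{-j}/(8r^{3/2})$. Suppose there is no $S$-robust rectangle of density at least $\kappa/4$.

Call a piece *active* if its density is at least $\kappa$ and its trace norm is at least $1/(8r)$. Starting from $X\times Y$, split all active pieces for $j$ rounds. This produces at most $(3e^S)^j$ pieces.

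Consider $\sum_R\operatorname{density}(R)F(R)$ over the final pieces. The active pieces contribute at most $1/(8r)$. So do those of density below $\kappa$, and so do those of trace norm below $1/(8r)$. But the sum is at least $\mathbb E|M|\ge\mathbb EM^2\ge1/(2r)$, a contradiction. ∎

*Proof of Theorem 2.* Let $S_0=O_k(\sqrt r\log r)$, with $S_0\ge1$, bound the cost in Theorem 4 for $\epsilon=1/k$ and the above $\eta$. Apply Lemma 8, and then Lemma 9 with $S=c+S_0$. Rescaling preserves zeros. So there is an absolute constant $C$ such that, for each $c\ge0$, every matrix of rank at most $r$ has one of the following:

1. an all-zero rectangle of density at least $1/(4r)$;
2. a rectangle of cost at most $C(c+S_0)\log r$, all of whose subrectangles of relative cost at most $c$ have zero density below $1/k$.

Indeed, by Theorem 4 a subrectangle violating the second alternative would contradict robustness.

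Set $c_k=0$ and $c_{i-1}=c_i+C(c_i+S_0)\log r$. Then $c_0=O_k(\sqrt r\log^{k+1}r)$. Starting from $R_0=X\times Y$, apply the dichotomy to $M_i$ on $R_{i-1}$ with $c=c_i$, and call the resulting rectangle $R_i$.

If the first alternative ever occurs, we have an all-zero rectangle of cost at most $c_0+\log(4r)$. Otherwise $R_k$ has relative cost at most $c_i$ in each $R_i$. Every $M_i$ then vanishes on less than a $1/k$ fraction of $R_k$, contradicting the covering hypothesis. ∎
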